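\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\met}{Met}
\DeclareMathOperator{\ult}{UMet}
\DeclareMathOperator{\GRP}{GRP}

\begin{document}

\title[Simultaneous extensions]{Sharp simultaneous extension theorems for generalized metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54E99, Secondary 54C15, 54C20, 54E35}
\keywords{$\omega_\mu$-metrics, Ultrametrics, Retractions, Extension of metrics}

\begin{abstract}
We study extensors of metrics with values in a linearly ordered Abelian group $G$. When $G$ has no least Archimedean class, we prove that a non-empty closed subset admits an order-preserving extensor that is isometric in the non-Archimedean sense if and only if it is a retract. For every $G$ whose positive cone has uncountable coinitiality, we find a $G$-metric on a closed subset with no extension at all. This disproves the uncountable case of an extension theorem of Ishiki. For $G=\rr$, which that theorem excludes, we construct on every metrizable space an extensor that preserves maxima and completeness and is isometric for both the supremum distance and its non-Archimedean counterpart. Finally, in the uncountable case, ultrametrics still extend isometrically, and metrics extend simultaneously once $G$ is enlarged.
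\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hausdorff \cite{Ha} proved that a compatible metric on a closed subset of a metrizable space extends to a compatible metric on the whole space. Sikorski \cite{Si} began the study of spaces of high power, whose metrics have values in linearly ordered Abelian groups. Ishiki \cite[Theorem 1.2]{I22} joined these subjects by stating a simultaneous extension theorem for every group without a least Archimedean class.

We first show that this theorem is true exactly in the countable case. In the uncountable case, we identify the closed subsets for which a stronger form of it holds (Theorems \ref{thm:retract} and \ref{thm:counter}). Next we remove its hypothesis for real-valued metrics, where no retraction is available, and treat the remaining groups (Theorems \ref{thm:real} and \ref{thm:one}). We end with two extension theorems valid for arbitrary non-empty closed subsets of spaces of high power (Theorem \ref{thm:all}).

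\subsection{Basic definitions}

We mostly follow the notation of \cite{I22}. Throughout, $G$ is a non-zero linearly ordered Abelian group, and $\lor$ and $\land$ denote maximum and minimum. We write $g\ll\ep$ if $n|g|<\ep$ for all $n\ge1$. Two positive elements lie in the same \emph{Archimedean class} if neither is $\ll$ the other. The \emph{gauge} of $G$ is the least cardinality of a coinitial set of Archimedean classes. It is $1$ or an infinite regular cardinal, and $\GRP(\kappa)$ is the class of groups of gauge $\kappa$. A set $S\subseteq G_{\ge0}$ is \emph{g-characteristic} if $0\in S$ and $S\setminus\{0\}$ is coinitial in $G_{>0}$.

Metrics, pseudometrics and ultrametrics with values in $G$ are defined by the usual axioms. A pseudometric on a space $X$ is \emph{continuous} if every ball of positive radius is a neighborhood of its center. We denote by $\met(X;G)$ the set of $G$-metrics inducing the topology of $X$, and by $\ult(X;S)$ the set of $S$-valued ultrametrics among them. The space $X$ is \emph{$G$-metrizable} if $\met(X;G)\ne\emptyset$, and \emph{ultrametrizable} if $\ult(X;\rr_{\ge0})\neq\emptyset$. A metric is \emph{complete} if every Cauchy filter converges.

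\begin{df}
Let $A$ be a closed subset of $X$. An \emph{extensor} is a map $\Phi$ from a set of metrics on $A$ to a set of metrics on $X$ such that $\Phi(d)|_{A^2}=d$. We consider the following conditions, where $\ep$ ranges over $G_{>0}$ and $S$ is a given g-characteristic set.
\begin{enumerate}
\item[(E1)] $\Phi(d\lor e)=\Phi(d)\lor\Phi(e)$.
\item[(E2)] If $d\lor\ep=e\lor\ep$, then $\Phi(d)\lor\ep=\Phi(e)\lor\ep$.
\item[(E3)] For every $K\subseteq X$ there is $L\subseteq A$, finite if $K$ is finite and compact if $K$ is compact, such that $|d-e|\le\ep$ on $L^2$ implies $|\Phi(d)-\Phi(e)|\le\ep$ on $K^2$.
\item[(E4)] If $\met(X;G)$ contains a complete metric, then $\Phi(d)$ is complete whenever $d$ is.
\item[(E5)] $\Phi$ maps $\ult(A;G_{\ge0})$ into $\ult(X;G_{\ge0})$, and $\ult(A;S)$ into $\ult(X;S)$.
\end{enumerate}
\end{df}

Condition (E1) implies that $\Phi$ preserves order. Condition (E2) expresses isometry for the non-Archimedean distance $\inf\{\ep\mid d\lor\ep=e\lor\ep\}$ of \cite[Theorem 1.3]{I22}, in a form that makes sense for every $G$. In particular it gives continuity for the corresponding topology. Condition (E3) gives isometry for the supremum distance, together with continuity for the pointwise and compact-open topologies.

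\subsection{Main results}

For every $G$ of infinite gauge and every closed subset of a $G$-metrizable space, \cite[Theorem 1.2]{I22} asserts the existence of a continuous extensor satisfying (E1), (E4) and (E5). Its proof rests on the claim \cite[Theorem 1.1]{I22} that all non-empty closed subsets are retracts. For uncountable gauges this claim is false. Stares and Vaughan \cite{SV} refuted it for $\omega_1$. L\"ucke and Schlicht \cite[Proposition 1.4]{LS} showed that, for every uncountable regular $\kappa$, the finite subsets of $\kappa$ form a closed set in the generalized Cantor space that is not a retract. (In the proof of \cite[Theorem 3.1]{I22}, the set $A[x]$ can be empty, because the infimum defining it is not taken in the ambient field.)

These examples do not decide whether the extension theorem is true. Our first result shows that retractions cannot be avoided.

\begin{thm}\label{thm:retract}
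Let $\kappa$ be an infinite regular cardinal, let $G\in\GRP(\kappa)$, and let $A$ be a non-empty closed subset of a $G$-metrizable space $X$. The following are equivalent.
\begin{enumerate}
\item $A$ is a retract of $X$.
\item For every g-characteristic $S\subseteq G$, there is an extensor $\met(A;G)\to\met(X;G)$ satisfying \textup{(E1)--(E5)}.
\item There is an order-preserving extensor $\ult(A;G_{\ge0})\to\met(X;G)$ satisfying \textup{(E2)}.
\item For every $G'\in\GRP(\kappa)$, every member of $\met(A;G')$ extends to a member of $\met(X;G')$.
\end{enumerate}
If $\kappa=\omega_0$, these statements always hold.
\end{thm}

The new implications are those from (3) and (4) to (1). Statement (4) allows the group to depend on $A$, so one might hope that a sufficiently rich group admits Hausdorff's theorem for all spaces. No group of uncountable gauge does.

\begin{thm}\label{thm:counter}
For every $G$ of uncountable gauge, there are a space $X$ with a complete compatible $G$-metric, a closed subset $A$, and a complete $d\in\met(A;G)$ that does not extend to any continuous $G$-pseudometric on $X$.
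\end{thm}

We turn to real-valued metrics. Nguyen Van Khue and Nguyen To Nhu \cite{NN} constructed a $20$-Lipschitz extensor and, separately, an order-preserving one. Following work of Bessaga \cite{Be}, Banakh and Bessaga \cite{BB} obtained a positive linear extensor that is continuous for the uniform, pointwise and compact-open topologies. Ishiki \cite{I24} obtained an extensor that is isometric for the supremum distance and preserves boundedness and completeness. The constructions in \cite{BB,I24} proceed by averaging, and (E1) and (E2) are not among their conclusions. The extensors known to us that preserve maxima, such as those in \cite{TZ,I22,I23}, require $X$ or $X\setminus A$ to be zero-dimensional. We need no such assumption.

\begin{thm}\label{thm:real}
For every non-empty closed subset $A$ of a metrizable space $X$, there is an extensor $\Phi\colon\met(A;\rr)\to\met(X;\rr)$ satisfying \textup{(E1)--(E4)}. It can be chosen to preserve boundedness. If $X$ is locally compact and $\sigma$-compact, it can instead be chosen to preserve properness.
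\end{thm}

Condition (E5) has to be omitted here, since $X$ need not be ultrametrizable. Among the groups of gauge $1$, the group $\rr$ is exceptional.

\begin{thm}\label{thm:one}
Let $G\in\GRP(1)$ be non-isomorphic to $\rr$ as an ordered group, and let $X$ be $G$-metrizable. The following are equivalent.
\begin{enumerate}
\item $X$ is ultrametrizable.
\item For every non-empty closed $A$ and every g-characteristic $S$, there is an extensor $\met(A;G)\to\met(X;G)$ satisfying \textup{(E1)--(E5)}.
\item For every non-empty closed $A$, every member of $\met(A;G)$ extends to a member of $\met(X;G)$.
\end{enumerate}
\end{thm}

\begin{rmk}
By these theorems, Hausdorff's theorem holds for all $G$-metrizable spaces, together with (E1)--(E4), if $G\cong\rr$, if $G$ has gauge $\omega_0$, or if $G$ has a least positive element. It fails if the gauge is uncountable or if $\rr$ is a proper convex subgroup of $G$. In the only remaining case, the least non-zero convex subgroup $H$ of $G$ is a dense proper subgroup of $\rr$. Theorem \ref{thm:one} then says exactly which spaces have the extension property, but we do not decide whether every $H$-metrizable space is ultrametrizable. See \cite{Br} for related results.
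\end{rmk}

Our last result describes what remains true when $A$ is not a retract.

\begin{thm}\label{thm:all}
Let $\kappa$ be an infinite regular cardinal and $G\in\GRP(\kappa)$. There is $G^*\in\GRP(\kappa)$, containing $G$ as an ordered subgroup, such that the following hold for every non-empty closed subset $A$ of every $G$-metrizable space $X$.
\begin{enumerate}
\item For every g-characteristic $S\subseteq G$, there is an extensor $\ult(A;S)\to\ult(X;S)$ satisfying \textup{(E2)} and \textup{(E4)}.
\item There is an extensor $\met(A;G)\to\met(X;G^*)$ that satisfies \textup{(E1)}, \textup{(E2)} and \textup{(E4)} and carries ultrametrics to ultrametrics.
\end{enumerate}
\end{thm}

For uncountable $\kappa$, Theorem \ref{thm:retract} shows that the extensor in (1) cannot in general preserve order, and Theorem \ref{thm:counter} shows that $G^*$ cannot be replaced by $G$ in (2). Statement (1) also supplies the extension step in the characterization of final compactness in \cite[Theorem 1.4]{I22}.

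Section \ref{sec:pre} introduces systems of partitions and a criterion for being a retract. Section \ref{sec:ret} contains the proofs of Theorems \ref{thm:retract} and \ref{thm:counter}, and Section \ref{sec:ext} those of Theorems \ref{thm:real}--\ref{thm:all}. Section \ref{sec:table} lists the symbols.

\section{Preliminaries}\label{sec:pre}

\subsection{Order structures}

Let $\kappa$ be infinite, $G\in\GRP(\kappa)$, and $S$ g-characteristic. Given fewer than $\kappa$ positive elements, some positive element is $\ll$ all of them. By recursion we therefore obtain a sequence $(\ep_\alpha)_{\alpha<\kappa}$ in $S\setminus\{0\}$, coinitial in $G_{>0}$, with $\ep_\beta\ll\ep_\alpha$ for $\alpha<\beta$. We fix such a sequence and put
\[
H_\alpha=\{\,g\in G\mid g\ll\ep_\xi\text{ for all }\xi<\alpha\,\}.
\]
These are decreasing convex subgroups with $H_0=G$ and $\ep_\alpha\in H_\alpha$. For a limit ordinal $\lambda<\kappa$, we have $H_\lambda=\bigcap_{\alpha<\lambda}H_\alpha$, and
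\begin{equation}\label{eq:H}
|g|\le2\ep_\alpha\text{ for cofinally many }\alpha<\lambda
\quad\Longrightarrow\quad g\in H_\lambda .
\end{equation}

\subsection{Metric structures}

\begin{df}
A \emph{$\kappa$-system} on $X$ is a sequence of partitions $\{P_\alpha(x)\mid x\in X\}$, $\alpha<\kappa$, of $X$ into open sets with the following properties. For each $x$, the sets $P_\alpha(x)$ decrease and form a neighborhood base at $x$. Moreover, $P_0(x)=X$, and $P_\lambda(x)=\bigcap_{\alpha<\lambda}P_\alpha(x)$ for every limit $\lambda<\kappa$.
\end{df}

In a space with a $\kappa$-system, intersections of fewer than $\kappa$ open sets are open. Each $m\in\met(X;G)$ gives the $\kappa$-system
\[
P_\alpha(x)=\{\,y\mid m(x,y)\in H_\alpha\,\}.
\]
Conversely, a $\kappa$-system gives $h\in\ult(X;S)$ by
\begin{equation}\label{eq:h}
h(x,y)=\ep_{\min\{\alpha\mid P_\alpha(x)\neq P_\alpha(y)\}}\qquad(x\ne y).
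\end{equation}
Thus $h\le\ep_1$, and $h(x,y)<\ep_\alpha$ if and only if $y\in P_\alpha(x)$. In particular, $G$-metrizability depends only on $\kappa$. The metrics $m$ and $h$ have the same Cauchy filters. Whenever $\met(X;G)$ has a complete member, we start from one, so that $h$ is complete.

Fix a $\kappa$-system and a non-empty closed set $A\subseteq X$. Put $F_\alpha(x)=A\cap P_\alpha(x)$. For $x\notin A$, let $\beta(x)$ be the least $\alpha$ with $F_\alpha(x)=\emptyset$, and put $Q(x)=P_{\beta(x)}(x)$. For $x\in A$, put $\beta(x)=\kappa$ and $Q(x)=\{x\}$. We call the sets $Q(x)$ \emph{cells}. They partition $X$, and those outside $A$ are open. Both $\beta(x)$ and the sequence $(F_\alpha(x))_{\alpha<\beta(x)}$ depend only on $Q(x)$. If $a\in A$ and $x\in P_\alpha(a)$, then $\beta(x)>\alpha$ and $Q(x)\subseteq P_\alpha(a)$.

The next lemma adapts the usual construction of retractions of trees; compare \cite[Proposition 1.3]{LS}. An empty intersection of subsets of $A$ is understood to be $A$.

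\begin{lem}\label{lem:ret}
Suppose that an ordinal $\gamma(x)\le\beta(x)$ is assigned to each $x\notin A$, and that
\begin{enumerate}
\item[(R1)] for all $a\in A$ and $\alpha<\kappa$, we have $\gamma(x)>\alpha$ for all $x\notin A$ sufficiently close to $a$;
\item[(R2)] $\bigcap_{\alpha<\gamma(x)}F_\alpha(x)\ne\emptyset$ whenever $\gamma(x)$ is a limit ordinal.
\end{enumerate}
Then $A$ is a retract of $X$. In particular, $A$ is a retract if $\kappa=\omega_0$.
\end{lem}

\begin{proof}
The intersection in (R2) is also non-empty when $\gamma(x)$ is $0$ or a successor. For each cell $Q$ outside $A$, choose $x_Q\in Q$, and let $r$ map all of $Q$ to one point of $\bigcap_{\alpha<\gamma(x_Q)}F_\alpha(x_Q)$. Let $r$ be the identity on $A$. Then $r$ is locally constant outside $A$.

Given $a\in A$ and $\alpha<\kappa$, take $\xi\ge\alpha$ such that $\gamma>\alpha$ on $P_\xi(a)\setminus A$. If $x\in P_\xi(a)\setminus A$, then $x_{Q(x)}\in P_\xi(a)$, so $r(x)\in F_\alpha(a)$. Hence $r$ is continuous at $a$. For $\kappa=\omega_0$, take $\gamma=\beta$.
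\end{proof}

\section{Retractions}\label{sec:ret}

\subsection{Proof of Theorem \ref{thm:retract}}

The following construction is a variant of those in \cite{I22,I23}. It applies to every $G$ and requires no uniform continuity of the retraction.

\begin{prop}\label{prop:ret}
Let $r\colon X\to A$ be a retraction, and let $h\in\ult(X;S)$ be complete if $\met(X;G)$ has a complete member. Then there is an extensor $\met(A;G)\to\met(X;G)$ satisfying \textup{(E1)--(E5)}.
\end{prop}

\begin{proof}
After replacing $h(x,y)$ by $h(x,y)\lor h(r(x),r(y))$, we may assume $h(r(x),r(y))\le h(x,y)$. Put $\varrho(x)=h(x,r(x))$ and
\[
\Theta(x,y)=h(x,y)\land(\varrho(x)\lor\varrho(y)).
\]
Since $\varrho(x)\le h(x,y)\lor\varrho(y)$, the map $\Theta$ is a continuous $S$-valued pseudo-ultrametric. It vanishes on $A^2$. Define
\[
\Phi(d)(x,y)=d(r(x),r(y))\lor\Theta(x,y).
\]
This is a continuous pseudometric extending $d$. The strong triangle inequality gives
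\begin{equation}\label{eq:dom}
h(x,y)\le\Theta(x,y)\lor h(r(x),r(y)).
\end{equation}
As $d$ and $h$ induce the same topology on $A$, it follows that $\Phi(d)\in\met(X;G)$. Conditions (E1), (E2), (E5), and (E3) with $L=r(K)$, can be read off from the formula.

Suppose that $d$ and $h$ are complete and that $\mathcal F$ is a $\Phi(d)$-Cauchy filter. Its image under $r$ is $d$-Cauchy, hence convergent, and hence $h$-Cauchy. By \eqref{eq:dom}, $\mathcal F$ is $h$-Cauchy, so it converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Proposition \ref{prop:ret} shows that (1) implies (2) and (4), and (2) clearly implies (3). The case $\kappa=\omega_0$ follows from Lemma \ref{lem:ret}. We deduce (1) from each of (3) and (4) by means of that lemma.

\emph{$(3)\Rightarrow(1)$.} Let $\Phi$ be as in (3), and put $d_0=h|_{A^2}$. For $1\le\alpha<\kappa$, put $g_\alpha=\ep_0-\ep_\alpha$; these elements increase with $\alpha$. For a clopen set $B\subseteq A$, define $e_{\alpha,B}\in\ult(A;G_{\ge0})$ by
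\[
e_{\alpha,B}(a,b)=
\begin{cases}
g_\alpha&\text{if exactly one of $a,b$ lies in $B$,}\\
d_0(a,b)&\text{otherwise.}
\end{cases}
\]
For $x\notin A$, let $\gamma(x)$ be the least $\alpha\ge1$ for which no $a\in F_\alpha(x)$ satisfies
\[
\Phi(e_{\alpha,F_\alpha(x)})(x,a)<\ep_\alpha .
\]
Then $\gamma(x)\le\beta(x)$. Given $a\in A$ and $\alpha<\kappa$, consider the points $x\in P_\alpha(a)$ such that $\Phi(e_{\xi,F_\xi(a)})(x,a)<\ep_\xi$ for all $1\le\xi\le\alpha$. They form a neighborhood of $a$, and this proves (R1).

Suppose that (R2) fails at $x$. Write $\gamma=\gamma(x)$, $F_\alpha=F_\alpha(x)$ and $e_\alpha=e_{\alpha,F_\alpha}$. For $1\le\alpha<\gamma$, choose $a_\alpha\in F_\alpha$ with $\Phi(e_\alpha)(x,a_\alpha)<\ep_\alpha$. For $a\in A$, let $\ell(a)$ be the least $\alpha$ with $a\notin F_\alpha$. Then $1\le\ell(a)<\gamma$, and $\ell$ is locally constant. Put
\[
e(a,b)=
\begin{cases}
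g_{\ell(a)\lor\ell(b)}&\text{if }\ell(a)\ne\ell(b),\\
d_0(a,b)&\text{otherwise.}
\end{cases}
\]
Then $e\in\ult(A;G_{\ge0})$, and $d_0\le e_\alpha\le e$ for $1\le\alpha<\gamma$.

Fix $b\in A$ and put $u=\ep_0-\Phi(e)(x,b)$. For $\ell(b)\le\alpha<\gamma$, we have
\[
\Phi(e)(x,b)\ge\Phi(e_\alpha)(x,b)\ge e_\alpha(a_\alpha,b)-\ep_\alpha=\ep_0-2\ep_\alpha ,
\]
and therefore $u\le2\ep_\alpha$. On the other hand,
\[
\Phi(d_0)(x,b)\le\Phi(e_1)(x,a_1)+d_0(a_1,b)<2\ep_1 .
\]
Let $v\in H_\gamma$ and $\eta=\ep_0-v$. Then $\eta>2\ep_1$, and $\eta>g_\alpha$ for $1\le\alpha<\gamma$. Thus $e\lor\eta=d_0\lor\eta$, and (E2) yields $\Phi(e)(x,b)\le\eta$. We conclude that $u\ge v$ for every $v\in H_\gamma$. In particular $u>0$, so $u\in H_\gamma$ by \eqref{eq:H}. Taking $v=2u$ gives a contradiction.

\emph{$(4)\Rightarrow(1)$.} Fix $a_0\in A$. Let $L_\alpha$ be the free Abelian group with one generator $[F]$ for each set $F\in\{F_\alpha(a)\mid a\in A\}$. Order the generators linearly with $[F_\alpha(a_0)]$ least, and order $L_\alpha$ by the sign of the coefficient of the largest generator that occurs. Order $\prod_{\alpha<\kappa}L_\alpha$ by the sign of the first non-zero coordinate.

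Put $\varphi(a)=([F_\alpha(a)])_{\alpha<\kappa}$. Let $G'$ be the subgroup generated by $\varphi(A)$ and the finitely supported elements. Then $G'\in\GRP(\kappa)$, and $d(a,b)=|\varphi(a)-\varphi(b)|$ belongs to $\met(A;G')$. Let $D\in\met(X;G')$ extend $d$. Since $\varphi(a)\ge\varphi(a_0)$ for all $a$, the continuous map
\[
\psi(x)=D(x,a_0)+\varphi(a_0)
\]
extends $\varphi$ to $X$.

For $x\notin A$, let $\gamma(x)$ be the least $\alpha$ such that $F_\alpha(x)=\emptyset$ or $\psi(x)_\alpha\ne[F_\alpha(x)]$. The continuity of $\psi$ gives (R1). Suppose that $\gamma(x)$ is a limit, and write $\psi(x)=w+\sum_{k=1}^n m_k\varphi(b_k)$ with $w$ finitely supported, $m_k$ integers and $b_k\in A$. For all but finitely many $\alpha<\gamma(x)$,
\[
[F_\alpha(x)]=\sum_{k=1}^n m_k[F_\alpha(b_k)],
\]
so $F_\alpha(x)=F_\alpha(b_k)$ for some $k$. One $k$ works for cofinally many $\alpha$, and then $b_k\in\bigcap_{\alpha<\gamma(x)}F_\alpha(x)$. This proves (R2).
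\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

We attach isolated points to the closed set of \cite[Proposition 1.4]{LS}. The recursion at the end of the proof is taken from that proposition.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\kappa$ be the gauge of $G$. Let $Y$ be the set of all subsets of $\kappa\setminus\{0\}$, with the complete ultrametric $u(x,y)=\ep_{\min(x\triangle y)}$ for $x\ne y$. The sets $\{y\mid y\cap\xi=x\cap\xi\}$ form a neighborhood base at $x$. The set $A_0$ of finite members of $Y$ is closed, since $\kappa$ is regular and uncountable.

For each $x\in Y$ of order type $\omega_0$, put $H(x)=H_{\sup x}$. Let $B_x$ be the disjoint union of $H(x)$ and the set of all maps $H(x)\to H(x)$. Let $B$ be the disjoint union of the sets $B_x$, with the discrete topology. Put $X=Y\sqcup B$ and $A=A_0\sqcup B$. Extending $u$ by the value $\ep_0$ on all new pairs of distinct points gives a complete member of $\met(X;G)$.

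If an element $g\in H(x)$ and a map $f\colon H(x)\to H(x)$ lie in the same $B_x$, put $c(g,f)=c(f,g)=f(g)$. Let $c$ vanish on all other pairs in $B^2$. Then $|c|<\ep_1$. Define a symmetric function $d$ on $A^2$, zero on the diagonal, by
\begin{align*}
d(a,a')&=u(a,a')&&(a,a'\in A_0),\\
d(a,b)&=\ep_0+u(a,x)&&(a\in A_0,\ b\in B_x),\\
d(b,b')&=2\ep_0+c(b,b')&&(b,b'\in B,\ b\neq b').
\end{align*}

We check the triangle inequality. It is clear inside $A_0$. It holds inside $B$ because all sides are within $\ep_1$ of $2\ep_0$. For $a,a'\in A_0$ and $b\in B$, it follows from the triangle inequality for $u$ and from $u\le\ep_1$. Finally, let $a\in A_0$, and let $b\in B_x$ and $b'\in B_y$ be distinct. Then $|d(a,b)-d(a,b')|\le\ep_1<d(b,b')$. The remaining inequality follows from $c(b,b')\le u(a,x)$. Indeed, $c(b,b')\in H(x)$, whereas $\min(a\triangle x)<\sup x$ because $a$ is finite.

Each point of $B$ is at distance greater than $\ep_0$ from every other point of $A$. Hence $d\in\met(A;G)$, and $d$ is complete.

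Suppose that a continuous $G$-pseudometric $D$ on $X$ extends $d$. Put $\xi_0=1$. For $n\ge1$, put $a_n=\{\xi_0,\dots,\xi_{n-1}\}$, and use continuity at $a_n$ to choose $\xi_n>\xi_{n-1}$ such that
\[
y\in Y,\quad y\cap\xi_n=a_n\quad\Longrightarrow\quad D(y,a_n)<\ep_{\xi_{n-1}} .
\]
Let $x=\{\xi_n\mid n\ge0\}$. For $b\in B_x$, put $v(b)=D(x,b)-\ep_0$. Since $d(a_n,b)=\ep_0+\ep_{\xi_n}$, we have $|v(b)|<2\ep_{\xi_{n-1}}$ for all $n\ge1$. By \eqref{eq:H}, $v(b)\in H(x)$.

The map $f(g)=v(g)+g$, $g\in H(x)$, is therefore itself a point of $B_x$. For every $g\in H(x)$, the inequality $d(g,f)\le D(x,g)+D(x,f)$ reads
\[
v(g)+g\le v(g)+v(f).
\]
Thus $v(f)$ is a largest element of the non-zero ordered group $H(x)$, which is impossible.
\end{proof}

\section{Extensors of metrics and ultrametrics}\label{sec:ext}

\subsection{Proof of Theorem \ref{thm:real}}

We use a Whitney--Dugundji cover \cite{Du}, but replace the usual averages by maxima with additive penalties.

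In this subsection, $h\in\met(X;\rr)$ is chosen complete if possible, and either bounded or proper according to the statement being proved. Put $\varrho(x)=\inf_{a\in A}h(x,a)$. We use Hausdorff's pseudometric \cite{Ha}
\[
\Theta(x,y)=h(x,y)\land(\varrho(x)+\varrho(y)).
\]
It vanishes on $A^2$ and satisfies $|\varrho(x)-\varrho(y)|\le\Theta(x,y)$.

Take a locally finite partition of unity $\{\psi_i\}_{i\in I}$ on $X\setminus A$ such that $U_i=\{\psi_i>0\}$ lies in the open ball of radius $\varrho(z_i)/4$ about some $z_i\notin A$. Choose $a_i\in A$ with $h(z_i,a_i)<2\varrho(z_i)$. Then
\begin{equation}\label{eq:whitney}
h(x,a_i)\le3\varrho(x)\quad\text{and}\quad\varrho(y)>\varrho(x)/2\qquad(x,y\in U_i).
\end{equation}

Put $J=I\sqcup A$, and put $a_j=j$ for $j\in A$. Define $\nu_j\colon X\to[0,\infty]$ as follows. For $i\in I$, put $\nu_i=-\log(\psi_i/\max_k\psi_k)$ on $U_i$, and $\nu_i=\infty$ elsewhere. For $j\in A$, put $\nu_j(j)=0$, and $\nu_j=\infty$ elsewhere. The set $J(x)=\{j\mid\nu_j(x)<\infty\}$ is finite and contains an index $j$ with $\nu_j(x)=0$. Fix one such index for each $x$, and put $p(x)=a_j$.

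Put $\theta_j(x,y)=|\nu_j(x)-\nu_j(y)|$, with the convention $|\infty-\infty|=0$. This is a $[0,\infty]$-valued pseudometric. For $d\in\met(A;\rr)$, define
\begin{equation}\label{eq:T}
T_d(x,y)=\max_{\substack{j\in J(x)\\ k\in J(y)}}
\Bigl[\bigl(d(a_j,a_k)-\nu_j(x)-\nu_k(y)\bigr)\land\bigl(\theta_j(x,y)\lor\theta_k(x,y)\bigr)\Bigr].
\end{equation}

\begin{lem}\label{lem:T}
The map $T_d$ is a continuous pseudometric on $X$ extending $d$. Moreover,
\begin{equation}\label{eq:lower}
\varrho(y)\le\varrho(x)/2\quad\Longrightarrow\quad d(p(x),p(y))\le T_d(x,y).
\end{equation}
\end{lem}

\begin{proof}
The term with $\nu_j(x)=\nu_k(y)=0$ is non-negative. It is then clear that $T_d$ is finite, non-negative, symmetric, zero on the diagonal, and equal to $d$ on $A^2$.

For the triangle inequality, put $s=T_d(x,y)$ and $t=T_d(y,z)$. Suppose that $T_d(x,z)>s+t$. Then some $j\in J(x)$ and $l\in J(z)$ satisfy
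\begin{align}
d(a_j,a_l)-\nu_j(x)-\nu_l(z)&>s+t,\label{eq:first}\\
\theta_j(x,z)\lor\theta_l(x,z)&>s+t.\label{eq:second}
\end{align}

\emph{Case 1: $\theta_j(x,y)>s$ and $\theta_l(y,z)>t$.} Choose $k$ with $\nu_k(y)=0$. The $(j,k)$-term of $T_d(x,y)$ and the $(k,l)$-term of $T_d(y,z)$ give
\[
d(a_j,a_k)-\nu_j(x)\le s,\qquad d(a_k,a_l)-\nu_l(z)\le t .
\]
Adding these inequalities contradicts \eqref{eq:first}.

\emph{Case 2: otherwise.} By symmetry, we may assume $\theta_j(x,y)\le s$. Then $j\in J(y)$, and \eqref{eq:first} gives $d(a_j,a_l)-\nu_j(y)-\nu_l(z)>t$. The $(j,l)$-term of $T_d(y,z)$ now forces
\[
\theta_j(y,z)\lor\theta_l(y,z)\le t .
\]
Hence $l\in J(y)$, and \eqref{eq:first} gives $d(a_j,a_l)-\nu_j(x)-\nu_l(y)>s$. The $(j,l)$-term of $T_d(x,y)$ forces
\[
\theta_j(x,y)\lor\theta_l(x,y)\le s .
\]
The last two displays contradict \eqref{eq:second}.

We next prove continuity. Let $y\to x$. If $x\in A$, then $T_d(x,y)\le\max_{k\in J(y)}d(x,a_k)$. This tends to $0$, since $h(x,a_k)\le4h(x,y)$ by \eqref{eq:whitney}. If $x\notin A$, only finitely many indices occur near $x$. For $j\in J(x)$ we have $\theta_j(x,y)\to0$, and for $k\notin J(x)$ we have $\nu_k(y)\to\infty$. Every term of \eqref{eq:T} therefore has upper limit at most $0$.

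Finally, let $x\ne y$ and $\varrho(y)\le\varrho(x)/2$. By \eqref{eq:whitney}, the index $j$ defining $p(x)$ is not in $J(y)$, so $\theta_j(x,y)=\infty$. The term given by the indices defining $p(x)$ and $p(y)$ thus equals $d(p(x),p(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Put $\Phi(d)=T_d\lor\Theta$. This is a continuous pseudometric extending $d$. Suppose that $\Phi(d)(x_n,x)\to0$. If $x\notin A$, then eventually $h(x_n,x)=\Theta(x_n,x)$, so $x_n\to x$. If $x\in A$, then $\varrho(x_n)\to0$, and $p(x_n)\to x$ by \eqref{eq:lower}. Since $h(x_n,p(x_n))\le3\varrho(x_n)$, again $x_n\to x$. Hence $\Phi(d)\in\met(X;\rr)$.

Each term of \eqref{eq:T} has the form $f(d(a_j,a_k))$, where $f$ is independent of $d$, non-decreasing and $1$-Lipschitz, and satisfies $f(t)\le t$. Monotonicity gives (E1). Since $f(t)\lor\ep$ depends only on $t\lor\ep$, we obtain (E2).

The estimate in (E3) holds with $L=\{a_j\mid j\in J(x),\ x\in K\}$, which is finite if $K$ is. Let $K$ be compact, and take $j_n\in J(x_n)$ with $x_n\in K$. We may assume $x_n\to x\in K$. If $x\notin A$, the sequence $(j_n)$ has a constant subsequence. If $x\in A$, then $a_{j_n}\to x\in L$. Thus $L$ is compact.

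To prove (E4), suppose that $h$ and $d$ are complete, and let $(x_n)$ be $\Phi(d)$-Cauchy. Then $\varrho(x_n)$ converges. If the limit is positive, $(x_n)$ is $h$-Cauchy and converges. Otherwise, pass to a subsequence with $\varrho(x_{n+1})\le\varrho(x_n)/2$. By \eqref{eq:lower}, $(p(x_n))$ is $d$-Cauchy, so it converges to some $a\in A$. Then $x_n\to a$ as well.

If $h$ and $d$ are bounded, so is $\Phi(d)$. Suppose instead that both are proper, and fix $a\in A$. If $\Phi(d)(x,a)\le R$, then $d(p(x),a)\le R$ and $h(x,p(x))\le3R$. Closed $\Phi(d)$-balls are therefore $h$-bounded, and hence compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $G$ has a least positive element, then $X$ is discrete and all three statements hold, by Proposition \ref{prop:ret}. Assume otherwise. By H\"older's theorem, the least non-zero convex subgroup $H$ of $G$ is a dense subgroup of $\rr$. Truncating a $G$-metric at a positive element of $H$ gives a real metric with the same topology and the same Cauchy filters.

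$(1)\Rightarrow(2)$. An ultrametrizable and completely metrizable space has a complete compatible ultrametric \cite[Proposition 2.17]{I21}. So we can take $u\in\ult(X;\rr_{\ge0})$, complete if $\met(X;G)$ has a complete member. The open $u$-balls of radius $2^{-n}$, $n\ge1$, give an $\omega_0$-system. By Lemma \ref{lem:ret}, $A$ is a retract. Formula \eqref{eq:h}, with a strictly decreasing null sequence in $S\cap H$ in place of $(\ep_n)$, gives the ultrametric required by Proposition \ref{prop:ret}.

The implication $(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. As $G$ is densely ordered and $G\not\cong\rr$, it is not Dedekind complete. Hence it has a non-empty proper clopen initial segment $Z$. After a translation, we may take $0<c\in Z$ and $C\notin Z$.

Let $A_0$ and $A_1$ be disjoint non-empty closed subsets of $X$, and let $m\in\met(X;G)$. Define $d\in\met(A_0\cup A_1;G)$ to be $m\land c$ on each $A_i^2$, and to be $C$ between $A_0$ and $A_1$. If $D$ extends $d$ and $a\in A_0$, the clopen set $\{x\mid D(x,a)\in Z\}$ contains $A_0$ and misses $A_1$. A metrizable space in which disjoint closed sets are separated by clopen sets is ultrametrizable \cite{dG}.
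\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

We return to the notation of Section \ref{sec:pre}. Both extensors use a pseudo-ultrametric that measures how nearly the sets $F_\xi(x)$ shrink to a point.

Let $d\in\met(A;G)$. We say that a set is \emph{$\alpha$-small} if all $d$-distances in it are at most $\ep_\alpha$. For $x\notin A$, let $\varrho_d(x)=\ep_\alpha$, where $\alpha$ is least such that either $\alpha=\beta(x)$ or no $F_\xi(x)$ with $\xi<\beta(x)$ is $\alpha$-small. Put $\varrho_d=0$ on $A$. For every $x\in X$, we then have
\begin{equation}\label{eq:rho}
\varrho_d(x)<\ep_\alpha\iff
F_\xi(x)\text{ is $\alpha$-small for some $\xi$ with }\alpha\le\xi<\beta(x).
\end{equation}
Define
\[
\Theta_d(x,y)=
\begin{cases}
h(x,y)&\text{if }Q(x)=Q(y),\\
\varrho_d(x)\lor\varrho_d(y)&\text{otherwise.}
\end{cases}
\]
On each cell, $\varrho_d$ is constant and bounds $h$ from above. Hence $\Theta_d$ is an $S$-valued pseudo-ultrametric, and it vanishes on $A^2$.

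The sets $F_\xi(x)$ are nested, so \eqref{eq:rho} gives $\Theta_{d\lor e}=\Theta_d\lor\Theta_e$. If $d\lor\ep=e\lor\ep$, then $d$ and $e$ have the same $\alpha$-small sets whenever $\ep_\alpha\ge\ep$. In that case \eqref{eq:rho} gives $\Theta_d\lor\ep=\Theta_e\lor\ep$.

\begin{lem}\label{lem:glue}
Let $G'$ be a linearly ordered Abelian group containing $G$, with $G_{>0}$ coinitial in $G'_{>0}$. Let $T$ be a $G'$-pseudometric on $X$ that extends $d$ and vanishes on the square of each cell. Assume that
\begin{equation}\label{eq:near}
T(x,a)\le\ep_\alpha\quad\text{whenever $a\in F_\xi(x)$ and $F_\xi(x)$ is $\alpha$-small.}
\end{equation}
Then $D=T\lor\Theta_d$ belongs to $\met(X;G')$ and extends $d$. It is complete if $d$ and $h$ are complete.
\end{lem}

\begin{proof}
For $x\notin A$, we have $D=h$ on $Q(x)^2$, and $D(x,y)\ge\varrho_d(x)>0$ for $y\notin Q(x)$. So $D$ gives the correct neighborhoods at $x$.

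Let $a\in A$. Given $\alpha$, choose $\xi\ge\alpha$ such that $F_\xi(a)$ is $\alpha$-small. By \eqref{eq:rho} and \eqref{eq:near}, we have $D(x,a)\le\ep_\alpha$ for all $x\in P_\xi(a)$. The same two formulas show that
\begin{equation}\label{eq:foot}
\varrho_d(x)<\ep_\alpha\quad\Longrightarrow\quad D(x,p)\le\ep_\alpha\text{ for some }p\in F_\alpha(x).
\end{equation}
Conversely, given $\xi$, choose $\alpha\ge\xi$ such that the closed $d$-ball of radius $2\ep_\alpha$ about $a$ lies in $P_\xi(a)$. If $D(x,a)<\ep_\alpha$, then $\varrho_d(x)<\ep_\alpha$. The point $p$ in \eqref{eq:foot} then lies in that ball, so $x\in P_\alpha(p)\subseteq P_\xi(a)$. Thus $D\in\met(X;G')$.

Suppose that $d$ and $h$ are complete, and let $\mathcal F$ be a $D$-Cauchy filter. If some cell belongs to $\mathcal F$, then $\mathcal F$ is $h$-Cauchy and converges. Otherwise, choose $E_\alpha\in\mathcal F$ with $D<\ep_\alpha$ on $E_\alpha^2$. This set meets two cells, so $\varrho_d<\ep_\alpha$ on it. By \eqref{eq:foot}, some $p_\alpha\in A$ is within $2\ep_\alpha$ of every point of $E_\alpha$. Since $d(p_\alpha,p_\xi)\le2\ep_\alpha+2\ep_\xi$, the net $(p_\alpha)$ converges in $A$, and $\mathcal F$ has the same limit.
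\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
In each case we construct a pseudometric $T_d$ satisfying the assumptions of Lemma \ref{lem:glue}, and put $\Phi(d)=T_d\lor\Theta_d$.

(1) We use the standard description of a spherical completion by chains of balls. Let $d\in\ult(A;S)$, and let $\widehat A_d$ be the set of maximal chains of closed $d$-balls with radii in $G_{\ge0}$. Identify $a\in A$ with the chain of all balls containing it. Distinct maximal chains contain disjoint balls $B$ and $B'$. The metric $d$ is constant on $B\times B'$, and this constant does not depend on the choice of the balls. Taking it as the distance defines an $S$-ultrametric $\widehat d$ on $\widehat A_d$ extending $d$. Two chains sharing a ball of radius $s$ are at distance at most $s$.

Fix a well-ordering of $A$. Let $\mathcal C_d(x)$ be the chain of all closed $d$-balls containing some $F_\xi(x)$ with $\xi<\beta(x)$. If $\bigcap\mathcal C_d(x)\ne\emptyset$, let $N_d(x)$ be the least point of this intersection. Otherwise $\mathcal C_d(x)$ is maximal, because a ball comparable with all its members must contain one of them. In that case put $N_d(x)=\mathcal C_d(x)$.

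In both cases $\mathcal C_d(x)\subseteq N_d(x)$. The map $N_d$ is constant on cells and is the identity on $A$. Hence $T_d(x,y)=\widehat d(N_d(x),N_d(y))$ satisfies the assumptions of Lemma \ref{lem:glue}, and $\Phi(d)\in\ult(X;S)$.

It remains to check (E2). Suppose that $d\lor\ep=e\lor\ep$. Then $d$ and $e$ have the same closed balls of each radius $\ge\ep$. Let $\mathcal B$ be the family of these balls. We claim that
\[
N_d(x)\cap\mathcal B=N_e(x)\cap\mathcal B .
\]
If a closed $\ep$-ball $B$ contains some $F_\xi(x)$ with $\xi<\beta(x)$, both sides consist of the members of $\mathcal B$ containing $B$. If there is no such ball, then $\mathcal C_d(x)=\mathcal C_e(x)\subseteq\mathcal B$. So $N_d(x)$ and $N_e(x)$ are either the same chain or the same point, and the claim follows.

If $N_d(x)\cap\mathcal B$ and $N_d(y)\cap\mathcal B$ contain disjoint balls, then $T_d(x,y)\lor\ep$ is the value of $d\lor\ep$ between those balls. Otherwise it equals $\ep$. The same description holds for $e$, so $T_d\lor\ep=T_e\lor\ep$.

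(2) Let $I$ be the set of finite subsets of $\kappa$. Take an ultrafilter $\mathcal U$ on $I$ containing $\{i\mid\alpha\in i\}$ for every $\alpha<\kappa$. Let $G^*$ be the quotient of the ultrapower $G^I/\mathcal U$ by the convex subgroup of elements whose absolute value is smaller than every member of $G_{>0}$. Then $G$ embeds in $G^*$, with $G_{>0}$ coinitial in $G^*_{>0}$. Hence $G^*\in\GRP(\kappa)$.

Choose a point in each non-empty subset of $A$. For $i\in I$ and $x\notin A$, let $r_i(x)$ be the point chosen in $F_\xi(x)$, where $\xi$ is the largest member of $i\cup\{0\}$ below $\beta(x)$. Let $r_i$ be the identity on $A$. Define $T_d(x,y)\in G^*$ to be the class of
\[
\bigl(d(r_i(x),r_i(y))\bigr)_{i\in I}.
\]
Passing to classes preserves sums and maxima. So $T_d$ is a pseudometric extending $d$, and it is a pseudo-ultrametric if $d$ is an ultrametric. For the same reason, $d\mapsto T_d$ satisfies (E1) and (E2). Each $r_i$ is constant on cells. If $\xi<\beta(x)$, then $r_i(x)\in F_\xi(x)$ for all $i$ containing $\xi$, which proves \eqref{eq:near}. Lemma \ref{lem:glue} completes the proof.
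\end{proof}

\section{Table of symbols}\label{sec:table}

\begin{center}
\begin{tabular}{|l|p{9.5cm}|}
\hline
Symbol & Description\\
\hline\hline
$\met(X;G)$ & Compatible $G$-metrics on $X$.\\ \hline
$\ult(X;S)$ & Compatible $S$-valued ultrametrics on $X$.\\ \hline
$\GRP(\kappa)$ & Groups of gauge $\kappa$.\\ \hline
$\ep_\alpha$, $H_\alpha$ & The coinitial sequence and its convex subgroups.\\ \hline
$P_\alpha(x)$, $F_\alpha(x)$ & A $\kappa$-system and its trace on $A$.\\ \hline
$\beta(x)$, $Q(x)$ & The first level missing $A$, and the cell of $x$.\\ \hline
$\Theta$, $\Theta_d$ & Pseudometrics vanishing on $A^2$.\\ \hline
$T_d$ & A continuous pseudometric extending $d$.\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BB} T.~Banakh and C.~Bessaga, \emph{On linear operators extending [pseudo]metrics}, Bull. Polish Acad. Sci. Math. \textbf{48} (2000), 35--49; arXiv:1202.1381.

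\bibitem{Be} C.~Bessaga, \emph{On linear operators and functors extending pseudometrics}, Fund. Math. \textbf{142} (1993), 101--122.

\bibitem{Br} K.~Broughan, \emph{Topologies induced by metrics with disconnected range}, Bull. Austral. Math. Soc. \textbf{25} (1982), 133--142.

\bibitem{Du} J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{dG} J.~de Groot, \emph{Non-Archimedean metrics in topology}, Proc. Amer. Math. Soc. \textbf{7} (1956), 948--953.

\bibitem{Ha} F.~Hausdorff, \emph{Erweiterung einer Hom\"oomorphie}, Fund. Math. \textbf{16} (1930), 353--360.

\bibitem{I21} Y.~Ishiki, \emph{An embedding, an extension, and an interpolation of ultrametrics}, $p$-Adic Numbers Ultrametric Anal. Appl. \textbf{13} (2021), 117--147.

\bibitem{I22} Y.~Ishiki, \emph{Simultaneous extensions of metrics and ultrametrics of high power}, arXiv:2206.10778.

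\bibitem{I23} Y.~Ishiki, \emph{A factorization of metric spaces}, arXiv:2212.13409.

\bibitem{I24} Y.~Ishiki, \emph{An isometric extensor of metrics}, arXiv:2407.03030.

\bibitem{LS} P.~L\"ucke and P.~Schlicht, \emph{Continuous images of closed sets in generalized Baire spaces}, Israel J. Math. \textbf{209} (2015), 421--461; arXiv:2302.01006.

\bibitem{NN} Nguyen Van Khue and Nguyen To Nhu, \emph{Two extensors of metrics}, Bull. Acad. Polon. Sci. \textbf{29} (1981), 285--291.

\bibitem{Si} R.~Sikorski, \emph{Remarks on some topological spaces of high power}, Fund. Math. \textbf{37} (1950), 125--136.

\bibitem{SV} I.~S. Stares and J.~E. Vaughan, \emph{The Dugundji extension property can fail in $\omega_\mu$-metrizable spaces}, Fund. Math. \textbf{150} (1996), 11--16.

\bibitem{TZ} E.~D. Tymchatyn and M.~Zarichnyi, \emph{A note on operators extending partial ultrametrics}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 515--524.

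\end{thebibliography}

\end{document}
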